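\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The quantum spectrum of quiver varieties with large framing}
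\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik and Okounkov asked whether tautological divisors generate the equivariant quantum cohomology of a Nakajima quiver variety. We prove that they do for every quiver without loops, provided the framing is at least the dimension at each vertex. In this range, quantum multiplication by one explicit divisor has irreducible characteristic polynomial, so the localized quantum cohomology is a field. We also show that the answer in general is no, by an eight-dimensional example of type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\M(v,w)$ be the Nakajima variety of a quiver with vertex set $I$, dimension vector $v$ and framing vector $w$, and let $V_i$, $i\in I$, be its tautological bundles. Maulik and Okounkov \cite{MO} computed the operators of equivariant quantum multiplication by the divisors $c_1(V_i)$ and placed them in a commutative subalgebra of a Yangian, the Baxter algebra. They asked whether these operators have simple joint spectrum, or equivalently whether tautological divisors generate the quantum cohomology \cite[\textsection1.3.4, Question 1]{MO}. When the answer is yes, their formula determines the whole quantum product, this product is generically semisimple, and their Conjecture 1 on the Baxter algebra follows.

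They gave a positive answer for the Jordan quiver \cite[Theorem 1.3.3]{MO}, extending the work of Okounkov and Pandharipande on the Hilbert scheme of the plane \cite{OP}. For Hilbert schemes of $A_n$-resolutions, generation by divisors was conjectured in \cite{MOb}. In finite type $A$ the classical divisors already separate the torus fixed points, and for cotangent bundles of flag varieties the Baxter algebra is described in \cite{GRTV}. For other quivers the fixed points need not be isolated. The classical operators then have repeated eigenvalues, and simplicity has to come from the quantum corrections. We know of no earlier result that treats general quivers.

Our main theorem (Theorem \ref{t main}) applies to every quiver without loops, of finite, affine or wild type. It says that if $v_i\le w_i$ for all $i$, then quantum multiplication by
\[D=\sum_{i\in I}c_1(V_i)\]
has irreducible characteristic polynomial. In particular $D$ alone generates the quantum cohomology. Some hypothesis is needed: for the $D_4$ quiver we exhibit a variety whose quantum cohomology is not generated by divisors (Theorem \ref{t counter}). So the question has a negative answer as posed, and a positive answer for each $v$ once $w$ is large. We do not classify the remaining pairs $(v,w)$, and we do not treat quivers with loops.

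The method is the gluing argument by which Blasiak \cite{Bl} determined the irreducibles of the nonstandard Temperley--Lieb algebra. He restricts a module to a subalgebra over which it breaks into known pieces. He then shows that a single extra generator \emph{glues} these pieces, so that a submodule containing one of them contains the next. We run this argument with the irreducible components of a spectrum in place of submodules. Setting all K\"ahler parameters $q_i$ to zero breaks the spectrum of the Baxter algebra into pieces that we call states, and turning on a single $q_i$ glues states together. Blasiak's restrictions are essentially multiplicity-free, whereas our states can have large multiplicities. We get around this by always gluing in one direction, until a state of multiplicity one is reached.

Two further ingredients are borrowed. The vertex at which we glue is selected by the right-negativity argument of Frenkel and Mukhin \cite{FM}. The spectrum at one vertex is described by the Wronskian form of the Bethe equations \cite{PS,MTV}.

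Sections \ref{s quiver} and \ref{s baxter} collect what we need about quiver varieties and the Baxter algebra. Section \ref{s wronski} proves a lemma on Wronskians that supplies the gluing. The main theorem is stated and proved in \textsection\ref{s main}, and the counterexample occupies \textsection\ref{s counter}.

\section{Quiver varieties and characters}\label{s quiver}

\subsection{Quiver varieties}
Fix a finite quiver without loops, and let $n_{ij}$ be the number of edges joining $i$ and $j$. Put $|v|=\sum_i v_i$, and write $v\le w$ if $v_i\le w_i$ for all $i$. The $i$th unit vector is denoted $\alpha_i$ when it is a dimension vector and $\delta_i$ when it is a framing vector.

The variety $X=\M(v,w)$ parametrizes representations of the doubled framed quiver, on spaces $V$ and $W$ of dimensions $v$ and $w$, which satisfy the moment map equation and in which the image of $W$ generates $V$. Let $\sT$ be a maximal torus of the symmetry group used in \cite{MO}. It acts on $W$ and on the edges, and it scales the symplectic form. The module $H^*_{\sT}(X)$ is free over $H^*_{\sT}(\pt)$; see \cite[\textsection7]{N1}.

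In the quantum product, a curve class $\beta$ is weighted by $\prod_i q_i^{\langle c_1(V_i),\beta\rangle}$. By homogeneity, the structure constants lie in $\CC[[q]]\otimes H^*_{\sT}(\pt)$. Let $K$ be the fraction field of this ring, and let $QH(X)$ be the resulting $K$-algebra.

Most of the paper uses only $\sA\times\CC^*$, where $\sA$ is the maximal torus of $\prod_i GL(W_i)$ and $\CC^*$ scales all the maps of a representation. Let $y$ be the basic character of $\CC^*$. We specialize $c_1(y)$ to $\frac12$, which is $\hbar=-1$ in \cite{MO}. With $U_i=W_i\oplus\bigoplus_jV_j^{\oplus n_{ij}}$, the tangent bundle has class
\begin{equation}\label{e tangent}
\sum_{i\in I}\big(y\Hom(U_i,V_i)+y\Hom(V_i,W_i)-(1+y^2)\End(V_i)\big).
\end{equation}

\subsection{Characters}
For $f\in I$, let $F_f[v]$ be the $\CC^*$-equivariant cohomology of $\M(v,\delta_f)$, specialized as above, and put $F_f=\bigoplus_vF_f[v]$. The spaces $F_f[0]$ and $F_f[\alpha_f]$ are one-dimensional. No other nonzero multiple of any $\alpha_i$ occurs in $F_f$.

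Let $\chi_j(u)=\prod_s(u-s+\frac12)$, where $s$ runs over the Chern roots of $V_j$. On a $\CC^*$-fixed component of $\M(v,\delta_f)$ we have $V=\bigoplus_{d\ge1}V(d)$, where $V(d)$ has weight $y^{-d}$ and is spanned by the images of $W$ under paths of length $d$. At a point of this component, $\chi_j$ takes the value
\[\chi_j(u)=\prod_{d\geq 1}\big(u+\tfrac{d+1}{2}\big)^{\dim V_j(d)}.\]
We call such a tuple $\chi=(\chi_j)_{j\in I}$ a \emph{character} of $F_f$ of dimension $v$. By localization, the characters are the joint eigenvalues of multiplication by the classes $\chi_j$ on $F_f$. Define
\[E_i(u)=u^{\delta_{if}}\prod_j\chi_j(u-\tfrac12)^{n_{ij}},\qquad Y_i(\chi)=\frac{E_i(u)}{\chi_i(u)\chi_i(u-1)}.\]
Thus $E_i$ is the Chern polynomial of $U_i$.

\begin{lemma}[compare \cite{FM}]\label{l top}
Let $\chi$ be a character of $F_f$ of dimension $v\neq0$. Then $v_f\ge1$, and $Y_i(\chi)$ has a pole for some $i$ with $v_i\geq 1$. If $|v|\ge2$, then $i$ can be chosen so that $v_i>\delta_{if}$.
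\end{lemma}
\begin{proof}
The space $V(1)$ is a line at the vertex $f$, so $v_f\geq 1$. Let $d$ be largest with $V(d)\ne0$, and choose $i$ with $V_i(d)\neq0$. The zeros of $E_i$ have the form $-d'/2$ with $0\le d'\le d$, while $\chi_i$ vanishes at $-(d+1)/2$. So $Y_i(\chi)$ has a pole. If $|v|\ge2$, then $d\ge2$, which gives $v_i>\delta_{if}$.
\end{proof}

\begin{example}
Take the $D_4$ quiver with central vertex $0$, and let $v=(2;1,1,1)$. Then $\M(v,\delta_0)$ is the minimal resolution of the $D_4$ surface singularity. Its central curve is fixed by $\CC^*$, so it gives a character of multiplicity two. This character has $\chi_0=(u+1)(u+2)$ and $\chi_j=u+\frac32$ for $j\ne0$. Hence $Y_0(\chi)=(u+1)/(u+2)$.
\end{example}

\section{The Baxter algebra}\label{s baxter}

\subsection{$R$-matrices}
We use two facts from \cite[Chapters 3--4]{MO}. The letter $P$ denotes the flip of two tensor factors.

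\begin{itemize}
\item[(R1)] For $j,f\in I$ there is an operator $R(u)$ on $F_j\otimes F_f$ that preserves the total dimension vector. It is rational in $u$ on each graded piece and tends to $1$ as $u\to\infty$. These operators satisfy the Yang--Baxter equation. If $\CC^2=F_i[0]\oplus F_i[\alpha_i]$, then $R(u)=(u+P)/(u+1)$ on $\CC^2\otimes\CC^2\subseteq F_i\otimes F_i$.
\item[(R2)] Fix a vector $\theta$ with positive entries, and order the blocks $F_j[v^0]\otimes F_f[v']$ by $\theta\cdot v^0$. Being a ratio of two opposite stable envelopes, $R(u)$ is a block lower triangular operator times a block upper triangular one. The product of their diagonal blocks is multiplication by the ratio of Euler classes $e(y^{-2}N)/e(N)$. Here the first framing line $W^0$ has weight $u$, and $N$ is the part of the normal bundle of $\M(v^0,\delta_j)\times\M(v',\delta_f)$ in which $u$ appears with coefficient $+1$.
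\end{itemize}

Let $A_j(u)$ be the compression of $R(u)$ to $F_j[0]\otimes F_f\cong F_f$. For a fixed vertex $i$, let $L(u)$ be the compression of $R(u)$ to $\CC^2\otimes F_f\subseteq F_i\otimes F_f$. It is a $2\times2$ matrix of operators on $F_f$, and $L_{11}=A_i$.

\begin{lemma}\label{l corner}
\begin{itemize}
\item[(i)] $A_j(u)$ is multiplication by $\chi_j(u-1)/\chi_j(u)$.
\item[(ii)] $L(u)$ defines an action of the Yangian $Y(\mathfrak{gl}_2)$, with $R$-matrix $u+P$. This action commutes with $A_j$ for $j\ne i$.
\item[(iii)] The quantum determinant of $L(u)$ is multiplication by $E_i(u)/E_i(u+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $v^0=0$, formula \eqref{e tangent} gives $N=y\Hom(V_j,W^0)$. This block comes first, so (i) follows from (R2).

For (ii), consider the part of $F_j\otimes F_i$ whose total dimension vector is a multiple of $\alpha_i$. The projection onto it commutes with $R$, so the Yang--Baxter equation on $F_j\otimes F_i\otimes F_f$ can be compressed to it. If $j=i$, this part is $\CC^2\otimes\CC^2$, and we obtain the defining relations of $Y(\mathfrak{gl}_2)$. If $j\ne i$, it is $F_j[0]\otimes\CC^2$, on which $R=1$ by (i). We then obtain the commutation.

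For (iii), choose $\theta_i$ smaller than the other entries of $\theta$, so that $v^0=\alpha_i$ is the second block. The bundle $V^0_i$ on this block is $y^{-1}W^0$, and \eqref{e tangent} gives
\[N=\Hom(U_i,W^0)-y^{-1}\Hom(V_i,W^0).\]
By (R2), the Schur complement $L'=L_{22}-L_{21}L_{11}^{-1}L_{12}$ is multiplication by
\[\frac{E_i(u-1)}{E_i(u)}\cdot\frac{\chi_i(u-1)}{\chi_i(u-2)}.\]
The quantum determinant is $L_{11}(u)L'(u+1)$, and (iii) follows.
\end{proof}

\subsection{Modules at one vertex}
For a monic polynomial $Z(u)=\prod_{b=1}^n(u-z_b)$ and a series $\lambda(u)=1+O(u^{-1})$, let $M(\lambda,Z)$ be the $Y(\mathfrak{gl}_2)$-module $(\CC^2)^{\otimes n}$ with
\[L(u)=\frac{\lambda(u)}{Z(u+1)}\,(u-z_n+P_{0n})\cdots(u-z_1+P_{01}).\]
The index $0$ refers to the auxiliary copy of $\CC^2$. The quantum determinant of this module is $\lambda(u)\lambda(u+1)Z(u)/Z(u+1)$. For polynomials $p$ and $\tilde p$, put
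\[\Wr(p,\tilde p)=p(u-1)\tilde p(u)-q\,p(u)\tilde p(u-1).\]
We need two standard facts. The second holds over any algebraically closed field of characteristic zero, for any ordering of the $z_b$.

\begin{itemize}
\item[(Y1)] Every finite-dimensional simple $Y(\mathfrak{gl}_2)$-module is a subquotient of some $M(\lambda,Z)$, and contains a nonzero vector on which $L_{11}$ acts by this $\lambda$ \cite[Chapter 3]{Mo}.
\item[(Y2)] Let $q\ne0,1$. For every eigenvalue of $L_{11}(u)+qL_{22}(u)$ on $M(\lambda,Z)$, there are monic polynomials $p,\tilde p$ with $\Wr(p,\tilde p)=(1-q)Z$ such that the eigenvalue is
\begin{equation}\label{e eigenvalue}
\frac{\lambda(u)}{Z(u+1)}\cdot\frac{p(u-1)\tilde p(u+1)-q^2p(u+1)\tilde p(u-1)}{1-q}.
\end{equation}
This is the case $N=2$ of the description of the Bethe algebra in \cite{MTV}.
\end{itemize}

At $q=0$ the Wronskian equation reads $p(u-1)\tilde p(u)=Z(u)$, and \eqref{e eigenvalue} becomes $\lambda(u)p(u-1)/p(u)$.

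\begin{lemma}\label{l factors}
Let $S$ be a composition factor of $F_f$ under the entries of $L$ and the $A_j$, $j\ne i$. There is a character $\chi^S$ of $F_f$ with the following properties.
\begin{itemize}
\item[(i)] For $j\ne i$, the operator $A_j$ acts on $S$ by the scalar $\chi^S_j(u-1)/\chi^S_j(u)$.
\item[(ii)] $Z_S:=Y_i(\chi^S)$ is a polynomial, and $S$ is a subquotient of $M(\lambda_S,Z_S)$, where $\lambda_S=\chi^S_i(u-1)/\chi^S_i(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
The operators in question preserve $v_j$ for $j\ne i$, and stability bounds $v_i$ by the rank of $U_i$. So $F_f$ is a direct sum of finite-dimensional submodules. By Schur's lemma the $A_j$ with $j\ne i$ are scalars on $S$, and hence $S$ is simple over $Y(\mathfrak{gl}_2)$.

Take $\lambda$, $Z$ and a vector as in (Y1). This vector is an eigenvector of all the $A_j$, so it determines a character $\chi^S$ with $\lambda=\lambda_S$. Comparing quantum determinants gives
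\[\frac{E_i(u)}{E_i(u+1)}=\frac{\chi^S_i(u-1)}{\chi^S_i(u+1)}\cdot\frac{Z(u)}{Z(u+1)}.\]
Thus $Y_i(\chi^S)/Z$ is a periodic ratio of monic polynomials, so it equals $1$.
\end{proof}

\subsection{Transfer matrices and states}\label{ss states}
Write $w=\delta_{f_1}+\dots+\delta_{f_r}$. We call the indices $1,\dots,r$ \emph{sites}, and let $a_1,\dots,a_r$ be the corresponding weights of $\sA$. Let $H$ be the part of $F_{f_1}\otimes\dots\otimes F_{f_r}$ of total dimension vector $v$, and put $\Lambda=\CC[[q]][a_1,\dots,a_r]$. The \emph{transfer matrices} are
\[T_j(u)=\tr_{F_j}\big(q^{v^0}R_{0r}(u-a_r)\cdots R_{01}(u-a_1)\big),\qquad j\in I,\]
where $v^0$ is the grading of the auxiliary space $F_j$. The coefficient of $u^{-m}$ has degree at most $m$ in $a$, so it lies in $\End(H)\otimes\Lambda$. The last fact we take from \cite{MO} is in \textsection6.5 and Theorem 10.2.1 there.

\begin{itemize}
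\item[(R3)] The coefficients of the $T_j(u)$ commute. The stable envelope identifies $H\otimes\CC(a)$ with the localized cohomology of $X$. Under this identification, quantum multiplication by tautological divisors commutes with the $T_j(u)$.
\end{itemize}

Here some of the $q_i$ may have to be replaced by $-q_i$, which affects nothing below.

Let $\B$ be the $\Lambda$-algebra generated by the coefficients of the $T_j(u)$, and let $\fS=\Spec\B$. The algebra $\B$ is finite and torsion-free over $\Lambda$. So every irreducible component of $\fS$ maps onto $\Spec\Lambda$. Since $H\otimes\Lambda$ is a faithful $\B$-module, the geometric points of $\fS$ over a point of $\Spec\Lambda$ are the joint eigenvalues of the specialized transfer matrices.

\begin{lemma}\label{l triangular}
Let $J\subseteq I$, and set $q_j=0$ for $j\notin J$. Let $F_j^J\subseteq F_j$ be the sum of the graded pieces supported on $J$. Then the $T_j(u)$ are simultaneously block triangular. Their diagonal parts are obtained by compressing each $R_{0k}$ to $F_j^J\otimes F_{f_k}$.
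\end{lemma}
\begin{proof}
Put $\|v\|=\sum_{j\notin J}v_j$, and let $v^k$ be the grading at site $k$. In the trace, the auxiliary vector starts and ends with $\|v^0\|=0$. After it has passed sites $1,\dots,k$, the number $\|v^0\|$ equals the drop in $\|v^1\|+\dots+\|v^k\|$. So these partial sums never increase. They are all preserved exactly when the auxiliary vector stays in $F^J_j$.
\end{proof}

A \emph{state} is a tuple $(\chi^1,\dots,\chi^r)$, where $\chi^k$ is a character of $F_{f_k}$ of some dimension $v^k$ and $\sum_kv^k=v$. Its \emph{type} is $(v^1,\dots,v^r)$. By Lemma \ref{l triangular} with $J=\varnothing$, the locus $q=0$ in $\fS$ is a union of copies of $\Spec\CC[a]$, one for each state, on which
\begin{equation}\label{e state}
T_j(u)=\prod_{k=1}^r\frac{\chi^k_j(u-a_k-1)}{\chi_j^k(u-a_k)}.
\end{equation}
We identify a state with this closed subset of $\fS$. The functions \eqref{e state} determine the state, and they still do so after one of the $a_k$ is set to zero.

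We use the going-down theorem in the following form.

\begin{lemma}\label{l down}
Let $C$ be an integral scheme, finite and surjective over a normal Noetherian integral scheme $B$. Let $B'\subseteq B$ be closed and irreducible. Then every irreducible component of the preimage of $B'$ maps onto $B'$.
\end{lemma}

In particular, each irreducible component of $\fS$ meets $q=0$ in a nonempty union of states.

\section{A lemma on Wronskians}\label{s wronski}

In this section $q$ is a single variable and $\cO=\CC[[q]]$. Let $\PP_n$ be the projective space of nonzero polynomials in $u$ of degree at most $n$. The leading coefficient of $\Wr(p,\tilde p)$ is $1-q$ times the product of those of $p$ and $\tilde p$. Hence $\Wr$ defines a morphism $\PP_d\times\PP_{n-d}\to\PP_n$ over $\cO$. It is finite, because it pulls the hyperplane class back to an ample class.

Fix monic polynomials $Z_1,\dots,Z_r\in\CC[u]$, with $r\ge2$ and total degree $n$, and fix $0\le d\le n$. Put $a_1=0$. Let $B=(\PP^1)^{r-1}\times\Spec\cO$, with coordinates $a_2,\dots,a_r$ and $q$. The polynomial
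\[Z_a(u)=\prod_kZ_k(u-a_k)\]
defines a morphism $B\to\PP_n$, the $k$th factor being omitted when $a_k=\infty$. Let $\cW\to B$ be the pullback of $\Wr$. It is finite.

A \emph{sheet} is a tuple $(p_1,\dots,p_r)$ of monic polynomials of total degree $d$ such that $p_k(u-1)$ divides $Z_k(u)$. It defines a section of $\cW$ over $q=0$, on which $p=\prod_kp_k(u-a_k)$. A \emph{branch} is an integral closed subscheme of $\cW$ that maps onto $B$. By Lemma \ref{l down}, a branch meets $q=0$ in a union of sheets.

\begin{lemma}\label{l wronski}
Suppose that $Z_2=u$. Let $C$ be a branch containing a sheet $(p_1,\dots,p_r)$ for which $p_2=1$ and
\[Y(u)=\frac{Z_1(u)}{p_1(u)p_1(u-1)}\]
has a pole. Then $C$ contains a sheet $(p'_1,\dots,p'_r)$ with
\[\deg p'_1=\deg p_1-1,\qquad \deg p_2'=1,\qquad \deg p'_k=\deg p_k\quad(k>2).\]
\end{lemma}
\begin{proof}
First let $r=2$, and write $z=a_2$. Suppose for a contradiction that every sheet in $C$ has $p_2=1$. Then $p$ has degree exactly $d$ at every point of $C$ over $q=0$. The locus $\deg p<d$ in $C$ is proper over $\cO$ and misses $q=0$, so it is empty. We may therefore make $p$ monic on all of $C$. Its coefficients are then global functions on a proper $\cO$-scheme, so they are algebraic over $\CC((q))$. At the generic point of $C$, with $\tilde p$ also monic, we have
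\begin{equation}\label{e two sites}
p(u-1)\tilde p(u)-q\,p(u)\tilde p(u-1)=(1-q)(u-z)Z_1(u),
\end{equation}
and $z$ is transcendental over $\CC((q))$.

Let $s$ be a root of $p$. Evaluating \eqref{e two sites} at $s$ and at $s+1$ and eliminating $\tilde p(s)$ gives
\[q\,(s-z)\,Z_1(s)\,p(s+1)+(s+1-z)\,Z_1(s+1)\,p(s-1)=0.\]
Both summands vanish, because $s-z$ and $s+1-z$ are linearly independent over the algebraic closure of $\CC((q))$. So either $Z_1(s)=0$ or $s+1$ is again a root of $p$. Iterating, we see that $s$ differs by an integer from a root of $Z_1$. Thus $p\in\CC[u]$, and restriction to the given sheet shows that $p=p_1$.

Put $g=\tilde p/p$. Then \eqref{e two sites} becomes
\[g(u)-q\,g(u-1)=(1-q)(u-z)Y(u).\]
Let $s_0$ be a pole of $Y$ of the largest order $e$. For $m\in\mathbb Z$, let $c_m\in\CC$ and $g_m$ be the coefficients of $(u-s_0-m)^{-e}$ in the Laurent expansions of $Y$ and $g$ at $s_0+m$. Only finitely many of them are nonzero, and
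\[g_m-q\,g_{m-1}=(1-q)(s_0+m-z)c_m.\]
Multiply by $q^{-m}$ and sum over $m$. The left side telescopes to zero. The coefficient of $z$ on the right then gives $\sum_mc_mq^{-m}=0$, which is impossible since $c_0\neq0$. This proves the case $r=2$.

Now let $r>2$. Choose an irreducible component $C'$ of $C\cap\{a_r=\infty\}$ that contains the restriction of the given sheet. By Lemma \ref{l down}, it maps onto the divisor $a_r=\infty$ of $B$. At its generic point, $p$ and $\tilde p$ have degrees $d'$ and $n'-d'$ for some $d'$, where $n'=n-\deg Z_r$. Hence $C'$ is a branch for the data $Z_1,\dots,Z_{r-1},d'$. Neither degree can increase under specialization, and on the restricted sheet they still sum to $n'$. So $d'=d-\deg p_r$.

By induction, $C'$ contains a sheet $(p'_1,\dots,p'_{r-1})$ with the required degrees. It lies in some sheet of $C$, which must have the form $(p'_1,\dots,p'_{r-1},p'_r)$. Finally, $\deg p'_r=d-d'=\deg p_r$.
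\end{proof}

\section{Irreducibility of the spectrum}\label{s main}

We can now state and prove the main result.

\begin{theorem}\label{t main}
Let $X=\M(v,w)$ be a Nakajima variety of a quiver without loops, and assume that $v\le w$. Then the characteristic polynomial of quantum multiplication by $D=\sum_ic_1(V_i)$ is irreducible over $K$. Consequently this operator has simple spectrum, and $QH(X)$ is a field generated over $K$ by $D$.
\end{theorem}

\subsection{Gluing states}
Following \cite[\textsection5.1]{Bl}, we say that a state \emph{glues to} a type if every irreducible component of $\fS$ that contains the state also contains a state of that type.

A site $k$ is \emph{empty} in a state if $v^k=0$. A state is \emph{thin} if $|v^k|\le1$ for all $k$, which means that each $v^k$ is $0$ or $\alpha_{f_k}$. A thin state is determined by its set of nonempty sites, and the corresponding graded piece of $H$ is one-dimensional. When $v\le w$, thin states exist. They correspond to the choices of $v_i$ among the $w_i$ sites with $f_k=i$, for each $i$.

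The plan is to glue an arbitrary state to a thin one, and then to glue the thin states to each other.

\subsection{Two propositions on the components of $\fS$}

\begin{proposition}\label{p glue}
Let $(\chi^1,\dots,\chi^r)$ be a state. Suppose that $Y_i(\chi^k)$ has a pole and that $l\neq k$ is an empty site with $f_l=i$. Then the state glues to the type obtained from its own by moving $\alpha_i$ from site $k$ to site $l$.
\end{proposition}
\begin{proof}
The order of the sites plays no role in the argument, so we write $k=1$ and $l=2$. Let $\cC$ be a component of $\fS$ containing the state. Restrict to the locus where $a_1=0$ and $q_j=0$ for all $j\ne i$, and write $q=q_i$. Choose an irreducible component $\cC'$ of the restriction of $\cC$ that contains the restriction of the state. By Lemma \ref{l down}, $\cC'$ maps onto $\Spec\cO[a_2,\dots,a_r]$.

The generic point of $\cC'$ is a joint eigenvalue of the restricted transfer matrices. By Lemma \ref{l triangular} with $J=\{i\}$, it occurs on a tensor product $S_1\otimes\dots\otimes S_r$ of composition factors as in Lemma \ref{l factors}, with $u$ shifted by $a_m$ in the $m$th factor. On this tensor product $T_i=L_{11}+qL_{22}$, and
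\begin{equation}\label{e other vertices}
T_j(u)=\prod_m\frac{\chi_j^{S_m}(u-a_m-1)}{\chi_j^{S_m}(u-a_m)}\qquad(j\ne i).
\end{equation}
Put $Z_m=Z_{S_m}$ and $\lambda(u)=\prod_m\lambda_{S_m}(u-a_m)$. The tensor product is a subquotient of $M(\lambda,Z_a)$. So by (Y2), the eigenvalue of $T_i$ is given by \eqref{e eigenvalue} for some point $(p,\tilde p)$ of $\cW$ over the generic point of $B$, with a suitable $d$. Let $C$ be the closure of this point. It is a branch.

Let $C^\circ$ be the part of $C$ where all the $a_m$ are finite. There $p$ and $\tilde p$ can be taken monic, so \eqref{e eigenvalue} and \eqref{e other vertices} define a morphism $C^\circ\to\cC'$. It is finite and dominant, hence surjective. Comparing with \eqref{e state}, we see that it sends a sheet $(p_1,\dots,p_r)$ in $C$ to the restriction of the state whose $m$th character has entries
\begin{equation}\label{e dictionary}
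\chi_i^{S_m}p_m\ \text{ at the vertex }i,\qquad \chi_j^{S_m}\ \text{ at each }j\ne i.
\end{equation}

By surjectivity, our state comes from some sheet $(p_1,\dots,p_r)$ in $C$. Then \eqref{e dictionary} and Lemma \ref{l factors} give
\[Y_i(\chi^m)=\frac{Z_m(u)}{p_m(u)p_m(u-1)}\qquad\text{for all }m.\]
For $m=1$ this function has a pole. Site $2$ is empty and $f_2=i$, so $p_2=1$ and $Z_2=Y_i(\chi^2)=u$. Lemma \ref{l wronski} therefore provides a second sheet in $C$. By \eqref{e dictionary}, its image is the restriction to $a_1=0$ of a state of the required type.

Finally, $\cC$ meets $q=0$ in a union of states, and distinct states have distinct restrictions to $a_1=0$. So $\cC$ contains the new state.
\end{proof}

\begin{proposition}\label{p thin}
If $v\le w$, then every irreducible component of $\fS$ contains every thin state.
\end{proposition}
\begin{proof}
Among the states in a component $\cC$, choose one with as many nonempty sites as possible. Suppose that $|v^k|\ge2$ for some $k$. By Lemma \ref{l top}, there is a vertex $i$ such that $Y_i(\chi^k)$ has a pole and $v_i^k>\delta_{if_k}$.

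Each nonempty site $m$ with $f_m=i$ has $v^m_i\ge1$, again by Lemma \ref{l top}. Site $k$ contributes to $v_i$ at least one more than this accounts for. So the number of nonempty sites with $f_m=i$ is less than $v_i$, and hence less than $w_i$. Thus there is an empty site $l$ with $f_l=i$. Proposition \ref{p glue} now gives a state in $\cC$ with one more nonempty site, a contradiction. So $\cC$ contains a thin state.

In a thin state, let $k$ be a nonempty site and $l$ an empty site, with $f_k=f_l=i$. Then $Y_i(\chi^k)=1/(u+1)$. By Proposition \ref{p glue}, the state glues to the thin state in which $l$ is nonempty and $k$ is empty. These exchanges connect all thin states.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t main}]
The characteristic polynomial is monic, with coefficients in the unique factorization domain $\CC[[q]]\otimes H^*_{\sT}(\pt)$. A factorization over $K$ would have monic factors with coefficients in this ring, so it would survive specialization. It therefore suffices to prove irreducibility for $\sA\times\CC^*$ with $c_1(y)=\frac12$, that is, over the fraction field $K'$ of $\Lambda$.

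Let $b\in\B$ be minus the coefficient of $u^{-2}$ in $\sum_jT_j(u)$. By \eqref{e state}, its value on a state has the form
\begin{equation}\label{e value}
\sum_k|v^k|\,a_k+c,\qquad c\in\CC.
\end{equation}
The numbers $|v^k|$ single out any thin state, and its graded piece of $H$ is one-dimensional. So the value of $b$ on a thin state is a simple root of $\det(x-b)$ at $q=0$.

The irreducible components $\cC$ of $\fS$ correspond to the Galois orbits of joint eigenvalues $\xi$ of $\B$ over $\overline{K'}$. Let $e_{\cC}$ be the common multiplicity of the eigenvalues in the orbit $\cC$. Then
\[\det(x-b)=\prod_{\cC}h_{\cC}(x)^{e_{\cC}},\qquad h_{\cC}(x)=\prod_{\xi\in\cC}\big(x-\xi(b)\big)\in\Lambda[x].\]
The element $h_{\cC}(b)$ vanishes on $\cC$. By Proposition \ref{p thin}, every $h_{\cC}$ therefore has the simple root above as a root at $q=0$. Hence there is only one component, and $e_{\cC}=1$.

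It follows that $H\otimes\overline{K'}$ is a direct sum of eigenlines of $\B$, which the Galois group permutes transitively. By (R3), quantum multiplication by $D$ preserves each of these lines. So its eigenvalues are all conjugate, and its characteristic polynomial is a power of a monic irreducible polynomial in $\Lambda[x]$.

At $q=0$ this operator is classical multiplication by $D$. By localization, its eigenvalues on the $\sA$-fixed component $\prod_k\M(v^k,\delta_{f_k})$ again have the form \eqref{e value}. For a thin type this component is a point, so it gives a simple eigenvalue. Hence the power is the first power.

Finally, an irreducible characteristic polynomial is also the minimal polynomial. So $K[D]$ is a field of the same dimension as $QH(X)$, and the two are equal.
\end{proof}

\begin{remark}
The inequality $v\le w$ is used only to guarantee that thin states exist and that there is an empty site at the vertex chosen by Lemma \ref{l top}. Proposition \ref{p glue} holds for all $v$ and $w$. The absence of loops is used more seriously. It is what makes the problem at one vertex a problem about $Y(\mathfrak{gl}_2)$.
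\end{remark}

\section{A counterexample}\label{s counter}

Take the $D_4$ quiver with central vertex $0$, and let
\[w=2\delta_0,\qquad v=(4;2,2,2).\]
Then $w=Cv$ for the Cartan matrix $C$, and $X=\M(v,w)$ has dimension $8$.

\begin{theorem}\label{t counter}
For this $X$, the algebra $QH(X)$ is not generated by tautological divisors, and their joint spectrum is not simple.
\end{theorem}

We construct an automorphism of $X$ that fixes the divisors but acts nontrivially on cohomology. Automorphisms built in this way from transposition and reflection functors are studied, for other purposes, by Li \cite{Li}.

\begin{proof}
Write $\M_\theta$ for the quiver variety with stability parameter $\theta$, so that $X=\M_\theta(v,w)$ for some $\theta$ in the interior of a Weyl chamber. Transposing all the maps, with suitable signs, gives an isomorphism $\tau:\M_\theta(v,w)\to\M_{-\theta}(v,w)$ that replaces $V$ and $W$ by their duals. We identify $W^*$ with $W=\CC^2$ by a symplectic form. Then $\tau$ commutes with $SL(W)\times\CC^*$.

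The reflection functor at a vertex $i$ is an isomorphism that replaces $\theta$ by $s_i\theta$, and replaces $V_i$ by the kernel of $U_i\to V_i$ or the cokernel of $V_i\to U_i$ \cite{Ma,N2}. It commutes with $GL(W)\times\CC^*$ and with direct sums. The longest element of the Weyl group of type $D_4$ is $-1$, and it fixes the weight $w-Cv=0$. So composing reflection functors along a reduced word for it gives an isomorphism $\rho:\M_{-\theta}(v,w)\to\M_\theta(v,w)$.

Put $\sigma=\rho\tau$. The center of $GL(W)$ and the scalings of the edges act on $X$ through changes of basis in $V$, so they act trivially. Hence $\sigma$ commutes with $\sT$.

In nonequivariant cohomology, the reflection functor at $i$ replaces $c_1(V_i)$ by $\sum_jn_{ij}c_1(V_j)-c_1(V_i)$. This is the simple reflection $s_i$ applied to $\sum_jc_1(V_j)\alpha_j$. So $\rho$ negates every $c_1(V_i)$. So does $\tau$, and therefore $\sigma$ fixes these classes. Equivariantly, $\sigma^*c_1(V_i)-c_1(V_i)$ is then a constant in $H^2_{\sT}(\pt)$. This constant is zero, because $\sigma$ permutes the finitely many components of $X^{\sT}$ and hence the weights of $\det V_i$ on them.

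Thus $\sigma$ preserves the degrees of curves and induces a $K$-algebra automorphism of $QH(X)$. This automorphism is the identity on the subalgebra generated by tautological divisors.

It remains to show that $\sigma^*$ is not the identity on $QH(X)$. One component of $X^{\sA}$ is $\Sigma\times\Sigma$, where $\Sigma=\M((2;1,1,1),\delta_0)$ is the minimal resolution of the $D_4$ singularity. Its points are direct sums of two representations, framed by the two weight lines of $W$. Our identification of $W^*$ with $W$ exchanges these lines, so $\tau$ exchanges the two summands. The map $\rho$ acts on each summand separately and preserves its dimension vector. Hence $\sigma$ preserves $\Sigma\times\Sigma$ and exchanges the two nonzero summands of
\[H^2(\Sigma\times\Sigma)=H^2(\Sigma)\oplus H^2(\Sigma).\]
The equivariant cohomology of $\Sigma\times\Sigma$ is free and surjects onto its ordinary cohomology. By localization, $\sigma^*$ therefore acts nontrivially on $H^*_{\sT}(X)\otimes K$.

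So the divisors generate a proper subalgebra of $QH(X)$. If their joint spectrum were simple, this subalgebra would have dimension $\dim_KQH(X)$, which is impossible.
\end{proof}

\end{document}
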